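\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\risk}{\mathcal R}
\begin{document}

\begin{center}
\textbf{Bayes minimax estimation of a nonnegative location parameter\\ with unknown scale: general losses and sharp conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
We study the estimation of a nonnegative location parameter in a spherically symmetric model with unknown scale. Jafari Jozani, Marchand and Strawderman proved that the Bayes estimator $\delta_{\pi_0}$ for the truncated right Haar prior is minimax in the normal model for a class of convex losses, and in some other models for power losses. They left general bowl-shaped losses open. For the normal model we settle the question: $\delta_{\pi_0}$ is minimax if and only if the best equivariant estimator $X+c_0S$ has $c_0\le0$. We also determine which other powers of the scale in the prior give minimax estimators. For the logconvex models in their class, including the Student and Laplace models, $\delta_{\pi_0}$ is minimax under every even bowl-shaped loss. For power losses no shape condition on the model is needed. The extension to their whole class is false, even for convex even losses. Among exponential power models it holds exactly when the tails are no lighter than normal.
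}

\section{Introduction}

\subsection{Preamble}

Let
\begin{equation}\label{normal}
X\sim N(\mu,\sigma^2),\qquad S^2\sim\sigma^2\chi^2_n\qquad(n\ge1)
\end{equation}
be independent, and suppose that $\mu\ge0$. A natural way to use the constraint is to restrict the usual noninformative prior to it. One then wants to know whether the resulting Bayes estimator improves on the minimum risk equivariant (MRE) estimator, which ignores the constraint.

When $\sigma$ is known, the answer is affirmative in great generality. Katz (1961) treated squared error loss, and Farrell (1964) and Marchand and Strawderman (2005) treated other location families with convex or bowl-shaped losses. Less is known when $\sigma$ is unknown. Kubokawa (2004) gave an affirmative answer for (\ref{normal}) under scale invariant squared error loss. The strongest results that we know of are those of Jafari Jozani, Marchand and Strawderman (2012), hereafter JMS, which are recalled below. They regarded an extension to other bowl-shaped losses as plausible and posed it as an open problem. We show that the extension holds in a large part of their setting and fails in another.

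\subsection{The problem}

Let $(X,S)$ have density
\begin{equation}\label{model}
\frac{s^{n-1}}{\sigma^{n+1}}\,f\Big(\frac{(x-\mu)^2+s^2}{\sigma^2}\Big),\qquad x\in\mathbb R,\ s>0,
\end{equation}
with $f$ known, $\mu\ge0$ and $\sigma>0$. Here $S$ is the norm of the residual vector in a spherically symmetric model, and (\ref{normal}) is the case $f(t)\propto e^{-t/2}$. Write
$$U=(X-\mu)/\sigma,\qquad V=S/\sigma,\qquad R=(U^2+V^2)^{1/2},\qquad\lambda=\mu/\sigma .$$
For a positive $C^1$ function $f$, put $\gamma=-f'/f$. JMS work under the monotone likelihood ratio condition
\begin{equation}\label{mlr}
\gamma>0,\qquad t\gamma(t)\ \hbox{is nondecreasing on }(0,\infty).
\end{equation}
We impose (\ref{mlr}) only where stated. The function $f$ is logconvex when $\gamma$ is nonincreasing.

The loss is $\rho((d-\mu)/\sigma)$. Throughout, $\rho$ is \emph{strictly bowl-shaped}: it is locally absolutely continuous, $\rho(0)=0$, and $t\rho'(t)>0$ for almost all $t$. We assume that $E\rho(cR)<\infty$ for all real $c$, which says that every estimator $X+cS$ has finite risk. We also assume that the MRE estimator $\delta_0=X+c_0S$ exists. Its constant risk $\risk_0$ is the minimax risk, both without the constraint (Kiefer, 1957) and with it (Marchand and Strawderman, 2012). We therefore call an estimator minimax when its risk never exceeds $\risk_0$, and all our proofs are direct comparisons with $\risk_0$.

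Let $\delta_{\pi_l}$ be the generalized Bayes estimator for the prior
$$\pi_l(\mu,\sigma)=\sigma^{-l-1}\,1\{\mu\ge0,\ \sigma>0\},\qquad l\ge1-n .$$
The choice $l=0$ is the truncated right Haar measure. JMS proved that $\delta_{\pi_0}$ is minimax in two situations. In the first, the model is normal and $\rho$ is convex with
\begin{equation}\label{asym}
|\rho'(-u)|\le\rho'(u)\qquad(u>0).
\end{equation}
In the second, (\ref{mlr}) holds and
\begin{equation}\label{power}
\rho(t)=\alpha_1|t|^p\,1\{t<0\}+\alpha_2|t|^p\,1\{t\ge0\},
\end{equation}
with either $p\ge1$ and $0<\alpha_1\le\alpha_2$, or $0<p<1$ and $\alpha_1=\alpha_2$. When these losses are convex and even, they also cover $\delta_{\pi_l}$ with $l>0$. We prove the following.

\begin{enumerate}
\item[{\bf (A)}] In the normal model, for any strictly bowl-shaped loss, $\delta_{\pi_l}$ is minimax if and only if either $l=0$ and $c_0\le0$, or $l>0$ and $c_0=0$ (Theorem \ref{thnormal}).
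\item[{\bf (B)}] If $f$ is logconvex and satisfies (\ref{mlr}), then $\delta_{\pi_0}$ is minimax for every even strictly bowl-shaped loss (Theorem \ref{thlogconvex}).
\item[{\bf (C)}] For the losses (\ref{power}) with $p>0$ and $\alpha_1\le\alpha_2$, $\delta_{\pi_0}$ is minimax for every $f$ (Theorem \ref{thpower}).
\item[{\bf (D)}] None of the three hypotheses of {\bf (B)} can be dropped. In particular, if (\ref{mlr}) holds and $\gamma$ is unbounded at infinity, then $\delta_{\pi_0}$ fails to be minimax for some convex even loss. Also, under a moment condition, the normal model is the only one with decreasing $f$ in which $c_0\le0$ guarantees minimaxity (Theorem \ref{thfail}).
\end{enumerate}

Like JMS, we start from Kubokawa's (1994) integral expression of risk difference (IERD) and use sign change arguments in the manner of Karlin (1968). The main new ingredients are a monotonicity property that replaces convexity of the loss (Lemma \ref{mono}), a dichotomy for logconvex models (Lemma \ref{dichotomy}), an analysis of the risk for large $\lambda$ (Proposition \ref{far}), and the construction for light tails in the Appendix.

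\section{Preliminary results and properties of the estimators $\delta_{\pi_l}$}

\subsection{The underlying model}

The pair $(U,V)$ has density $v^{n-1}f(u^2+v^2)$. Thus $(V,U)=R(\cos\varphi,\sin\varphi)$, where $\varphi$ is independent of $R$ and has density proportional to $\cos^{n-1}\varphi$ on $(-\pi/2,\pi/2)$. With $m=n+l$, define
\begin{align*}
M_m(y,h)&=\int_0^\infty\!\!\int_{-\infty}^{vy}\rho(u+hv)\,v^{m-1}f(u^2+v^2)\,du\,dv,\\
\Psi_m(\lambda;y,h)&=\int_0^\infty\!\!\int_{-\infty}^{vy-\lambda}\rho'(u+hv)\,v^{m}f(u^2+v^2)\,du\,dv .
\end{align*}
Let $\bar\Psi_m(h)$ be the second integral with $u$ ranging over $\mathbb R$.

Call $f$ \emph{regular} if it is continuous and strictly decreasing on $(0,\infty)$. In this section $f$ is regular and $m=n$, except that any $m\ge1$ is allowed in the normal model.

Put $w=u+hv$. For $h$ in a bounded set there is an $\epsilon>0$ such that $f(v^2+(w-hv)^2)\le f(\epsilon(v^2+w^2))$. Moreover,
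\begin{equation}\label{dom}
\int_0^\infty\!\!\int_{\mathbb R}(v^2+w^2)^{j/2}\,v^n|\rho'(w)|\,f(\epsilon(v^2+w^2))\,dw\,dv<\infty
\end{equation}
whenever $E[R^j\rho(cR)]<\infty$ for all $c$. This follows in polar coordinates from $\int\cos^n\varphi\,|\rho'(t\sin\varphi)|\,d\varphi\le\{\rho(t)+\rho(-t)\}/t$. In the normal model our assumptions give $\rho(t)=O(e^{\epsilon t^2})$ for every $\epsilon>0$, so (\ref{dom}) holds for all $j\ge0$, with any $m\ge1$ in place of $n$. By dominated convergence, $\Psi_m$ is jointly continuous, $\partial_hM_m(y,h)=\Psi_m(0;y,h)$, and $\Psi_m(0;y,h)\to\bar\Psi_m(c)$ as $(y,h)\to(\infty,c)$.

If $y+h\le0$, the integrand of $\Psi_m(\lambda;y,h)$ is negative for all $\lambda\ge0$. If $y+h>0$, we use the notation
\begin{equation}\label{notation}
k=y+h,\qquad r=\sqrt{1+h^2},\qquad b=\frac{1-hy}{k},\qquad\kappa=b+h=\frac{r^2}{k}>0 .
\end{equation}
Rotate to $w=(u+hv)/r$, $t=(v-hu)/r$. Then $v=(t+hw)/r$ and $yv-u=k(t-bw)/r$. With $z=t-bw$ we obtain
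\begin{equation}\label{rot}
\begin{split}
\Psi_m(\lambda;y,h)&=r^{-m}\int_{\lambda r/k}^\infty\int_{\mathbb R}\rho'(rw)\,q(w,z)\,dw\,dz,\\
q(w,z)&=(z+\kappa w)_+^m\,f\big((z+bw)^2+w^2\big).
\end{split}
\end{equation}

\subsection{Properties of the Bayes estimators}

The change of variables $u=(x-\mu)/\sigma$, $v=s/\sigma$ in the posterior loss shows that
$$\delta_{\pi_l}=X+S\,h_l(X/S),\qquad\hbox{where $h_l(y)$ minimizes }M_{n+l}(y,\cdot)$$
(JMS, Lemma 2). The next lemmas require no convexity of $\rho$.

\begin{lemma}\label{mono}
The function $(1+h^2)^{(m+1)/2}\bar\Psi_m(h)$ is strictly increasing on $\mathbb R$. The function $(1+h^2)^{(m+1)/2}\Psi_m(0;y,h)$ is strictly increasing in $h$ on the interval $J_y=\{h:h>-y,\ hy<1\}$.
\end{lemma}
\begin{proof}
With $w=u+hv$ and $s=rv$, the second function is
\begin{equation}\label{N}
\int_{\mathbb R}\rho'(w)\int_{w_+r/k}^\infty s^m f\Big(s^2-2sw\,\frac hr+w^2\Big)\,ds\,dw .
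\end{equation}
The first is the same integral with lower limit $0$. The ratio $h/r$ increases with $h$, and $d(r/k)/dh=(hy-1)/(rk^2)$ is negative on $J_y$. So the inner integral increases with $h$ when $w>0$ and decreases when $w<0$.
\end{proof}

Hence $c_0$ is the unique zero of $\bar\Psi_n$, and $c_0\le0$ if and only if $E[V\rho'(U)]\ge0$. For even losses, $c_0=0$.

\begin{lemma}\label{decr}
Suppose that $\delta_{\pi_l}$ exists. For any choice of minimizers, $h_l(y)>-y$ and $h_l$ is strictly decreasing. If its limit $c$ at $+\infty$ is finite, then $\bar\Psi_m(c)=0$. If $\bar\Psi_m(c_0)=0$, in particular if $l=0$, then $c=c_0$.
\end{lemma}
\begin{proof}
We have $\Psi_m(0;y,h_l(y))=0$, which forces $h_l(y)>-y$. Let $y_1<y_2$ and $h_1=h_l(y_1)$. On the sector $y_1v<u<y_2v$ we have $u+h_1v>0$. Adding the contribution of this sector gives $\Psi_m(0;y_2,h_1)>0$ and, for $h>h_1$,
$$M_m(y_2,h)-M_m(y_2,h_1)>M_m(y_1,h)-M_m(y_1,h_1)\ge0 .$$
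Thus $h_l(y_2)<h_1$. The statement about a finite limit follows by continuity. Taking $y_2=\infty$ gives $\bar\Psi_m(h_1)>0$. If $\bar\Psi_m(c_0)=0$, Lemma \ref{mono} now yields $h_l>c_0$, and then $c=c_0$.
\end{proof}

\begin{lemma}\label{unique}
Suppose that {\bf (i)} $\rho$ is even, or {\bf (ii)} the model is normal and $c_0\le0$. Then $\delta_{\pi_l}$ exists and is unique, $h_l$ is continuous, $h_l(y)\in J_y$, and $\Psi_m(0;y,h)$ has the sign of $h-h_l(y)$. In case {\bf (i)},
\begin{equation}\label{norm}
0<h_0(y)<\sqrt{1+y^2}-y .
\end{equation}
\end{lemma}
\begin{proof}
Recall that $\Psi_m(0;y,h)<0$ for $h\le-y$. By Lemma \ref{mono}, it suffices to show that $\Psi_m(0;y,h)>0$ for some $h\in J_y$ and for all $h$ to the right of $J_y$. Continuity of the zero then follows from continuity of $\Psi_m$.

{\bf (i)} The point $\sqrt{1+y^2}-y$ lies in $J_y$. For $k>0$, the inequality $h\ge\sqrt{1+y^2}-y$ is equivalent to $b\le h$. For such $h$, which are positive, and for $a>0$,
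\begin{align*}
\int_0^\infty q(a,z)\,dz&\ge\int_{ha}^\infty(t+ha)^mf(t^2+a^2)\,dt\\
&>\int_{ha}^\infty(t-ha)^mf(t^2+a^2)\,dt=\int_0^\infty q(-a,z)\,dz .
\end{align*}
Since $\rho'$ is odd, (\ref{rot}) gives $\Psi_m(0;y,h)>0$. The lower bound in (\ref{norm}) comes from Lemma \ref{decr}.

{\bf (ii)} Here $\int\rho'(w)e^{-w^2/2}dw\ge0$. Hence $\int\rho'(w)e^{-w^2/2}L(w)\,dw>0$ for every positive, strictly increasing $L$.

Let $y>0$ and $h\ge1/y$, so that $-h<b\le0$. By (\ref{rot}), $\Psi_m(0;y,h)$ is a positive multiple of $\int\rho'(rw)e^{-r^2w^2/2}L(w)\,dw$, where
$$L(w)=\begin{cases}\int_0^\infty(z+\kappa w)^m e^{-z^2/2-bwz+(h^2-b^2)w^2/2}\,dz,&w\ge0,\\[3pt]
\int_0^\infty s^me^{-s^2/2+hsw}\,ds,&w\le0.\end{cases}$$
This function is strictly increasing, so $\Psi_m(0;y,h)>0$. By continuity the same holds just to the left of $1/y$.

Let $y\le0$, so that $J_y=(-y,\infty)$. As $h\to\infty$, monotone convergence shows that (\ref{N}) tends to a positive multiple of $\int\rho'(w)e^{-w^2/2}L(w)\,dw$ with $L(w)=\int_{w_+}^\infty s^me^{sw-s^2/2}ds$. This $L$ is strictly increasing for $w\le0$. It is so for $w\ge0$ too, since it then equals $e^{w^2/2}\int_0^\infty(z+w)^me^{-z^2/2}dz$. The limit is therefore positive.
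\end{proof}

\begin{lemma}\label{order}
Consider the normal model.
\begin{enumerate}
\item[{\bf (a)}] For $j\ge1-n$, $E[V^{1+j}\rho'(U+c_0V)]$ has the sign of $jc_0$.
\item[{\bf (b)}] If $c_0=0$, then $h_0(y)-h_l(y)$ has the sign of $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\le\infty$ let $A(v)=\int_{-\infty}^{vy}\rho'(u+hv)e^{-u^2/2}du$. Then
$$e^{h^2v^2/2}A(v)=\int_{-\infty}^{(y+h)v}\rho'(w)e^{-w^2/2}e^{hvw}\,dw .$$
The right side is strictly increasing in $v$ if $h>0$ and $y+h>0$. It is strictly decreasing if $h<0$ and $y=\infty$, and constant if $h=0$ and $y=\infty$. Take $(y,h)=(\infty,c_0)$ for {\bf (a)} and $h=h_0(y)>0$ for {\bf (b)}. In both cases $\int A(v)v^ne^{-v^2/2}dv=0$. So $A$ vanishes identically if $h=0$, and otherwise it changes sign exactly once. Consequently $\int A(v)v^{n+j}e^{-v^2/2}dv$ has the sign of $jh$. This proves {\bf (a)}, and {\bf (b)} follows from Lemma \ref{unique}.
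\end{proof}

\section{Minimax conditions for general $\rho$ and $f$}

The estimator $\delta_h=X+S\,h(X/S)$ has risk
$$\risk(\lambda,\delta_h)=E\rho(U+h(Y)V),\qquad Y=(U+\lambda)/V .$$
The following form of Kubokawa's (1994) identity needs no smoothness of $h$.

\begin{proposition}\label{ierd}
Let $h$ be nonincreasing with limit $c_0$ at $+\infty$, and put $y(\eta)=\sup\{y:h(y)>\eta\}$. Then
$$\risk(\lambda,\delta_h)-\risk_0=\int_{c_0}^{\sup h}\Psi_n(\lambda;y(\eta),\eta)\,d\eta .$$
\end{proposition}
\begin{proof}
We have $\rho(U+h(Y)V)-\rho(U+c_0V)=\int_{c_0}^{h(Y)}V\rho'(U+\eta V)\,d\eta$. The negative part of the integrand has integral at most $\rho(U+c_0V)$, so we may take expectations under the integral sign. Up to a null set, $\{h(Y)>\eta\}=\{U<y(\eta)V-\lambda\}$.
\end{proof}

\begin{theorem}\label{general}
Assume the following two conditions.
\begin{enumerate}
\item[{\bf (H1)}] The function $h_0$ is continuous and strictly decreases to $c_0$, and $\Psi_n(0;y,h)$ has the sign of $h-h_0(y)$.
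\item[{\bf (H2)}] If $\max(c_0,-y)<h\le h_0(y)$ and $\lambda>0$, then $\Psi_n(\lambda;y,h)\le0$, with strict inequality when $P(U+\lambda<yV)>0$.
\end{enumerate}
Then every $\delta_h$ with $h$ nonincreasing and $c_0\le h\le h_0$ is minimax. Moreover, $\risk(0,\delta_{\pi_0})=\risk_0$ and $\risk(\lambda,\delta_{\pi_0})<\risk_0$ for all $\lambda>0$.
\end{theorem}
\begin{proof}
For $y<y(\eta)$ we have $\eta<h(y)\le h_0(y)$, so $\eta\le h_0(y(\eta))$ by continuity. The integrand in Proposition \ref{ierd} is therefore nonpositive: this is trivial if $\eta\le-y(\eta)$, and otherwise it follows from the hypotheses. When $h=h_0$ we have $\eta=h_0(y(\eta))$, so the integrand vanishes at $\lambda=0$. Also $y(\eta)\to\infty$ as $\eta\downarrow c_0$, so for $\lambda>0$ the integrand is negative when $\eta$ is near $c_0$.
\end{proof}

Lemmas \ref{decr} and \ref{unique} give (H1) in both cases of Lemma \ref{unique}. The identity at $\lambda=0$ uses only (H1). As in JMS (Remark 5), it yields a criterion for non-minimaxity. Since $\delta_{\pi_0}>0$, under (H1)
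\begin{equation}\label{boundary}
h>h_0\quad\Longrightarrow\quad\risk(0,\delta_h)>\risk_0 .
\end{equation}
A second criterion comes from large values of $\lambda$.

\begin{proposition}\label{far}
Let $f$ be regular and let $E[R^{n+1}\rho(cR)]<\infty$ for all $c$. Suppose that $\delta_{\pi_0}$ exists and that $\bar\Psi_n$ has a positive derivative at $c_0$. If
$$E[V^{n+2}\rho'(U+c_0V)]>0,$$
then $\risk(\lambda,\delta_{\pi_0})>\risk_0$ for all large $\lambda$.
\end{proposition}
\begin{proof}
See the Appendix.
\end{proof}

\section{Minimax results for the normal case}

\begin{theorem}\label{thnormal}
Consider model (\ref{normal}) with a strictly bowl-shaped loss.
\begin{enumerate}
\item[{\bf (a)}] If $c_0\le0$, that is, if $\int\rho'(u)e^{-u^2/2}du\ge0$, then the conclusions of Theorem \ref{general} hold.
\item[{\bf (b)}] The estimator $\delta_{\pi_l}$ exists and is minimax if and only if either $l=0$ and $c_0\le0$, or $l>0$ and $c_0=0$.
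\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (a)} We verify (H2). If $-y<h\le h_0(y)$, then $h\in J_y$, so $b>0$. Let $G(z)=\int\rho'(rw)q(w,z)\,dw$. Up to a positive constant,
$$z^{-n}e^{z^2/2}G(z)=\int\rho'(rw)\Big(1+\frac{\kappa w}z\Big)_+^n e^{-bwz}\,e^{-(1+b^2)w^2/2}\,dw .$$
The two factors involving $z$ decrease in $z$ when $w>0$, and are nondecreasing when $w<0$. The right side is thus strictly decreasing, and $G$ can change sign only from $+$ to $-$. Since $\int_0^\infty G\le0$, we get $\int_x^\infty G<0$ for every $x>0$. By (\ref{rot}), this is (H2).

{\bf (b)} Suppose first that $l=0$. If $c_0\le0$, apply {\bf (a)}. Let $c_0>0$. The first function in Lemma \ref{mono} is a positive multiple of
$$\int\rho'(w)e^{-w^2/2}\int_0^\infty s^ne^{-s^2/2+swh/r}\,ds\,dw,$$
which has a positive derivative in $h$. Hence $\bar\Psi_n'(c_0)>0$. Lemma \ref{order}(a) with $j=n+1$ and Proposition \ref{far} show that $\delta_{\pi_0}$, if it exists, is not minimax.

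Next suppose that $l\ne0$ and $c_0=0$. If $l>0$, Lemmas \ref{decr}--\ref{order} show that $h_l$ decreases to $0$ and that $h_l<h_0$, so {\bf (a)} applies. If $l<0$, then $h_l>h_0$ and (\ref{boundary}) applies.

Finally, suppose that $l\ne0$, $c_0\ne0$, and that $\delta_{\pi_l}$ exists. Lemma \ref{order}(a) gives $\bar\Psi_{n+l}(c_0)\ne0$. By Lemma \ref{decr}, the limit $c\in[-\infty,\infty)$ of $h_l$ differs from $c_0$. Fatou's lemma gives
$$\liminf_{\lambda\to\infty}\risk(\lambda,\delta_{\pi_l})\ge E\rho(U+cV)>\risk_0 .$$
For $c=-\infty$, the middle term is the limit of $E\rho(U+c'V)$ as $c'\to-\infty$. The strict inequality holds in all cases by Lemma \ref{mono}.
\end{proof}

\begin{remark}\rm
Part {\bf (a)} removes the convexity assumption from Theorem 2 of JMS, and it replaces the pointwise condition (\ref{asym}) by a single inequality that is also necessary. For example, $\delta_{\pi_0}$ is minimax under the bounded loss $1-e^{-t^2}$. Under the linex loss $e^{at}-at-1$ it is minimax if and only if $a>0$.
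\end{remark}

\section{Minimax results for logconvex models and even losses}

\begin{theorem}\label{thlogconvex}
If $f$ is logconvex and satisfies (\ref{mlr}), then the conclusions of Theorem \ref{general} hold for every even strictly bowl-shaped loss. In particular, $\delta_{\pi_0}$ is minimax and dominates $X$.
\end{theorem}

Scale mixtures of normals have logconvex $f$, so the theorem covers all those that satisfy (\ref{mlr}). Examples are the Student models, the exponential power models $f(t)\propto e^{-t^\nu}$ with $0<\nu\le1$ (the Laplace model is $\nu=1/2$), and the Kotz models $f(t)\propto t^{-\nu}e^{-t}$ with $0<\nu<1/2$.

Take $m=n$ in (\ref{rot}). For $a>0$ write $q_\pm(a,z)=q(\pm a,z)$, and set
$$D(a,\lambda)=\int_\lambda^\infty(q_+-q_-)(a,z)\,dz,\qquad H(a,\lambda)=\int_0^\lambda(q_+-q_-)(a,z)\,dz .$$
For even $\rho$,
\begin{equation}\label{even}
\Psi_n(\lambda;y,h)=r^{-n}\int_0^\infty\rho'(ra)\,D(a,\lambda r/k)\,da .
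\end{equation}
The key to the theorem is the following statement, which does not involve the loss.

\begin{lemma}\label{dichotomy}
Let $f$ be logconvex and satisfy (\ref{mlr}). Let $0<h<b$, $\kappa=b+h$ and $\lambda>0$. Then at least one of the following holds:
\begin{enumerate}
\item[{\bf (i)}] $D(a,\lambda)\le D(a,0)$ for all $a>0$, strictly for large $a$;
\item[{\bf (ii)}] $D(a,\lambda)\le0$ for all $a>0$, strictly for small $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<t_1<t_2$ define
$$\beta_a(t_1,t_2)=\frac{\log\{f(t_1^2+a^2)/f(t_2^2+a^2)\}}{\log(t_2/t_1)} .$$
This is the average of $2t^2\gamma(t^2+a^2)$ over $(t_1,t_2)$ with respect to $dt/t$. By (\ref{mlr}), it is nondecreasing in $t_1$ and in $t_2$. By logconvexity, it is nonincreasing in $a$. Define also
$$Q(x)=\frac{\log\{(1+\kappa x)/(1-\kappa x)\}}{\log\{(1+bx)/(1-bx)\}},\qquad0<x<1/\kappa .$$
Numerator and denominator vanish at $0$, and the ratio of their derivatives is $\kappa(1-b^2x^2)/\{b(1-\kappa^2x^2)\}$, which is increasing. So $Q$ is increasing.

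\emph{Step 1: sign changes in $z$.} For $z\le\kappa a$ we have $q_-=0<q_+$. For $z>\kappa a$,
\begin{equation}\label{cross}
q_-(a,z)>q_+(a,z)\iff\beta_a(z-ba,z+ba)>nQ(a/z).
\end{equation}
The set of such $z$ is therefore empty or a half-line extending to $+\infty$. Two consequences follow:
\begin{equation}\label{conseq}
H(a,\lambda)<0\ \Rightarrow\ D(a,0)<0,\qquad\quad D(a,0)\le0\ \Rightarrow\ D(a,\lambda)\le0 .
\end{equation}

\emph{Step 2: sign changes in $a$.} We have
$$D(a,0)=a^{n+1}\int_0^\infty\big[(s+h)^n1\{s>b\}-(s-h)_+^n\big]\,f(a^2(1+s^2))\,ds .$$
The bracket is nonpositive for $s<b$ and positive for $s>b$. For $a>a'$, the ratio $f(a^2(1+s^2))/f(a'^2(1+s^2))$ is nonincreasing in $s$, by (\ref{mlr}). Comparing it with its value at $s=b$ shows that
\begin{equation}\label{ina}
D(a',0)\le0\ \Rightarrow\ D(a,0)\le0\qquad(a>a').
\end{equation}

\emph{Step 3: the dichotomy.} We have $H(a,\lambda)=D(a,0)-D(a,\lambda)$, and this is positive for $a\ge\lambda/\kappa$. So {\bf (i)} holds unless $H(a',\lambda)<0$ for some $a'$. Suppose that such an $a'$ exists. Then (\ref{conseq}) and (\ref{ina}) give $D(a,\lambda)\le0$ for $a\ge a'$. It remains to treat $a\le a'$.

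There is a point $z_0\in(\kappa a',\lambda)$ with
\begin{equation}\label{shift}
q_-(a',z_0)>q_+(a',z_0-ba').
\end{equation}
Otherwise we would have $\int_0^\lambda q_-=\int_{\kappa a'}^\lambda q_-\le\int_{ha'}^{\lambda-ba'}q_+\le\int_0^\lambda q_+$, contrary to $H(a',\lambda)<0$. Put $x=a'/z_0$ and
\begin{align*}
P_1&=\log\frac{1+hx}{1-\kappa x},&Q_1&=\log\frac1{1-bx},\\
P_2&=\log\frac{1+\kappa x}{1+hx},&Q_2&=\log(1+bx).
\end{align*}
Inequality (\ref{shift}) says that $\beta_{a'}(z_0-ba',z_0)>nP_1/Q_1$. Since $P_1\ge Q_1$ and $P_2\le Q_2$, we have
$$Q(x)=\frac{P_1+P_2}{Q_1+Q_2}\le\frac{P_1}{Q_1}.$$
For all $a\le a'$ and $z\ge\lambda$, the monotonicity of $\beta$ and $Q$ now gives
$$\beta_a(z-ba,z+ba)\ge\beta_{a'}(z_0-ba',z_0)>nQ(a'/z_0)\ge nQ(a/z).$$
By (\ref{cross}), $D(a,\lambda)<0$ for $a\le a'$. So {\bf (ii)} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlogconvex}]
Only (H2) needs proof. Let $\max(0,-y)<h\le h_0(y)$. Then $\Psi_n(0;y,h)\le0$, and (\ref{norm}) gives $0<h<b$. Apply Lemma \ref{dichotomy} with $\lambda r/k$ in place of $\lambda$, and use (\ref{even}). In case {\bf (i)}, $\Psi_n(\lambda;y,h)<\Psi_n(0;y,h)\le0$. In case {\bf (ii)}, $\Psi_n(\lambda;y,h)<0$ directly.
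\end{proof}

\section{Minimax results for power losses and arbitrary models}

The next proof pairs points that give the same value of $yV-U$, much as JMS do for $p<1$. Conditioning first on $R$ removes the need for (\ref{mlr}).

\begin{theorem}\label{thpower}
Let $f\ge0$ be arbitrary, with $ER^p<\infty$. For the loss (\ref{power}) with $p>0$ and $0<\alpha_1\le\alpha_2$, the conclusions of Theorem \ref{general} hold. If $\alpha_1=\alpha_2$, then $\delta_{\pi_l}$ is also minimax for every $l>0$ with $ER^{p+l}<\infty$.
\end{theorem}
\begin{proof}
In polar coordinates, $f$ enters $M_m(y,h)$ and $\Psi_m(0;y,h)$ only through a positive factor. Hence $c_0$, $h_l$ and the sign of $\Psi_m(0;y,h)$ are those of the normal model. This robustness is Lemma 3 of JMS, and it goes back to Maruyama (2003). Since $\alpha_1\le\alpha_2$, we have $c_0\le0$, and (H1) holds. If $\alpha_1=\alpha_2$ and $l>0$, then $h_l$ is decreasing and $0<h_l<h_0$. So it suffices to verify (H2).

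Let $-y<h\le h_0(y)$, so that $h\in J_y$. Put $d=\arctan y$ and $e=\pi/2-d-\arctan h$. Then $0<e<\pi/2$ and $d+e>0$. Writing $\varphi=d-\pi/2+x$, we have
$$V=R\sin(d+x),\quad U+hV=rR\sin(x-e),\quad yV-U=\sqrt{1+y^2}\,R\cos x .$$
Condition on $R$ and pair $x$ with $-x$. Up to a positive constant,
$$\Psi_n(\lambda;y,h)=E\Big[R^p\int_0^{x_R}G(x)\,dx\Big],\qquad x_R=\arccos\min\Big(1,\frac\lambda{R\sqrt{1+y^2}}\Big),$$
where
$$G(x)=\rho'(\sin(x-e))\,\{\sin(d+x)\}_+^n+\rho'(-\sin(x+e))\,\{\sin(d-x)\}_+^n .$$
On $(0,e)$ we have $G\le0$, with $G<0$ when $x>-d$. For $\max(d,e)<x<\pi/2$ we have $G>0$. For $e<x<d$, the sign of $G$ is that of
$$\frac{\alpha_2}{\alpha_1}\Big(\frac{\sin(x-e)}{\sin(x+e)}\Big)^{p-1}\Big(\frac{\sin(d+x)}{\sin(d-x)}\Big)^n-1 .$$
Both ratios of sines are increasing in $x$. The first is less than $1$ and the second exceeds $1$. The expression is therefore strictly increasing if $p\ge1$, and positive if $p<1$.

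Thus $G$ changes sign once on $(0,\pi/2)$, from $-$ to $+$. Since $\Psi_n(0;y,h)\le0$, we have $\int_0^{\pi/2}G\le0$. It follows that $\int_0^{x_R}G\le0$. For $\lambda>0$ the inequality is strict when $x_R>\max(0,-d)$, that is, when $P(U+\lambda<yV\mid R)>0$. This proves (H2).
\end{proof}

The restriction $\alpha_1\le\alpha_2$ cannot be removed. By Theorem \ref{thnormal}, it is already necessary in the normal model.

\section{Non-minimaxity results}

Parts {\bf (a)}--{\bf (c)} below show that Theorem \ref{thlogconvex} fails without logconvexity, without (\ref{mlr}), and with (\ref{asym}) in place of evenness. Part {\bf (d)} shows that the criterion of Theorem \ref{thnormal} is peculiar to the normal model. All the losses are convex.

\begin{theorem}\label{thfail}
Let $n\ge1$.
\begin{enumerate}
\item[{\bf (a)}] If $f$ satisfies (\ref{mlr}) and $\limsup_{t\to\infty}\gamma(t)=\infty$, then there are $A,K>0$ such that $\delta_{\pi_0}$ is not minimax for $\rho(t)=t^2+K(|t|-A)_+$.
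\item[{\bf (b)}] There is a scale mixture of two normal models in which $\delta_{\pi_0}$ is not minimax for Huber's loss.
\item[{\bf (c)}] If $f$ is regular and $C^1$, $\gamma(t)\to0$ as $t\to\infty$, and $ER^{n+3}<\infty$, then $\delta_{\pi_0}$ is not minimax for some convex loss satisfying (\ref{asym}).
\item[{\bf (d)}] If $f$ is regular, is not of the form $Ce^{-st}$, and $ER^{n+3}<\infty$, then $\delta_{\pi_0}$ is not minimax for some convex loss with $c_0=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (a)} See the Appendix.

{\bf (b)} Let $\rho(t)=t^2$ for $|t|\le1$ and $\rho(t)=2|t|-1$ otherwise. Let $(U,V)=\xi\,(U_0,V_0)$, where $(U_0,V_0)$ comes from the normal model and, independently, $\xi=s$ with probability $1-s^3$ and $\xi=1/s$ with probability $s^3$. Write $h^{(s)}$ for the function $h_0$ of this problem. Write $h^*$ and $h^\circ$ for the functions $h_0$ of the normal model under the losses $t^2+2|t|$ and $|t|$.

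We first show that $h^*>h^\circ$. At $h=h^\circ(y)$ we have $\int D(a,0)\,da=0$. For normal $f$, the ratio in Step 2 of Lemma \ref{dichotomy} is strictly decreasing, so the conclusion of (\ref{ina}) is strict. Hence $D(\cdot,0)$ changes sign once, from $+$ to $-$, and $\int aD(a,0)\,da<0$. By (\ref{even}) and Lemma \ref{unique}, $h^*(y)>h^\circ(y)$. Applying (\ref{boundary}) to the loss $|t|$ gives
\begin{equation}\label{gap}
E|U_0+V_0h^*(U_0/V_0)|>E|U_0| .
\end{equation}

As $s\to0$, $s^{-2}\Psi_n(0;y,h)$ converges to the function $\Psi_n(0;y,h)$ of the normal model with loss $t^2+2|t|$. So $h^{(s)}\to h^*$ pointwise, and locally uniformly by monotonicity. At $\lambda=1$,
\begin{align*}
\frac{\risk(1,\delta_{\pi_0})-\risk_0}{s^2}
={}&\frac{1-s^3}{s^2}\,E\Big[\rho\Big(sU_0+sV_0h^{(s)}\big(\tfrac{U_0+1/s}{V_0}\big)\Big)-\rho(sU_0)\Big]\\
&+s\,E\Big[\rho\Big(\frac{U_0}s+\frac{V_0}sh^{(s)}\big(\tfrac{U_0+s}{V_0}\big)\Big)-\rho\Big(\frac{U_0}s\Big)\Big].
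\end{align*}
By (\ref{norm}), both terms $V_0h^{(s)}(\cdot)$ lie between $0$ and $V_0+2|U_0|$, and the first tends to $0$. By dominated convergence, the first line on the right tends to $0$ and the second tends to twice the difference of the two sides of (\ref{gap}). So $\delta_{\pi_0}$ is not minimax for small $s$.

For {\bf (c)} and {\bf (d)}, take $\rho'(t)=t+\epsilon\chi(t)$, where $\chi$ is smooth with compact support in $(0,\infty)$. For small $\epsilon>0$ we have $1/2\le\rho''\le3/2$. Then $\delta_{\pi_0}$ exists and $\bar\Psi_n'>0$. By Proposition \ref{far}, it is enough to make $E[V^{n+2}\rho'(U+c_0V)]$ positive. For $u>0$ put
$$F_j(u)=\int_0^\infty v^jf(u^2+v^2)\,dv .$$

{\bf (c)} Take $\chi\ge0$, so that (\ref{asym}) holds. From $\bar\Psi_n(c_0)=0$ we get $c_0=-\epsilon E[V\chi(U)]/EV^2+o(\epsilon)$. Therefore
$$E[V^{n+2}\rho'(U+c_0V)]=\epsilon\int\chi(u)\Big\{F_{2n+1}(u)-\frac{EV^{n+3}}{EV^2}F_n(u)\Big\}du+o(\epsilon).$$
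As $u\to\infty$, $f(u^2+v^2)/f(u^2)\to1$ locally uniformly in $v$. The probability measure $v^nf(u^2+v^2)\,dv/F_n(u)$ thus escapes to infinity, and $F_{2n+1}(u)/F_n(u)\to\infty$. Choose $\chi\ne0$ with support far enough to the right.

{\bf (d)} If $F_n$ and $F_{2n+1}$ are not proportional, choose $\chi$ with $\int\chi F_n=0$ and $\int\chi F_{2n+1}>0$. Then $c_0=0$ and $E[V^{n+2}\rho'(U)]>0$, as required.

Suppose instead that they are proportional. This is an integrated Cauchy equation of the kind studied by Lau and Rao (1982), and we can solve it directly. Let $I^af(x)=\Gamma(a)^{-1}\int_0^\infty t^{a-1}f(x+t)\,dt$ with $a=(n+1)/2$. Proportionality means that $I^{2a}f=CI^af$ on $(0,\infty)$. The semigroup property gives $I^{4a}f=C^2I^{2a}f$, and differentiating $n+1$ times gives $I^{n+1}f=C^2f$. So $f$ is completely monotone, and $f(x)=\int e^{-sx}\nu(ds)$ by Bernstein's theorem. Uniqueness of Laplace transforms gives $s^{-n-1}=C^2$ for $\nu$-almost all $s$. Hence $f$ is exponential, which was excluded.
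\end{proof}

Theorems \ref{thlogconvex} and \ref{thfail}(a) together give an exact threshold.

\begin{corollary}
Let $f(t)\propto e^{-t^\nu}$ with $\nu>0$. Then $\delta_{\pi_0}$ is minimax for every even strictly bowl-shaped loss if and only if $\nu\le1$. The same is true with ``even convex'' in place of ``even''.
\end{corollary}

\section{Concluding remarks}

In the normal model, the minimaxity of the estimators $\delta_{\pi_l}$ is now decided for all strictly bowl-shaped losses. For even losses and models satisfying (\ref{mlr}), the answer depends on $\gamma=-f'/f$. The estimator $\delta_{\pi_0}$ is always minimax if $\gamma$ is nonincreasing, and it fails to be for some convex loss if $\gamma$ is unbounded at infinity. This contrasts with power losses, for which the shape of $f$ plays no part.

Some questions remain. We have not classified the models satisfying (\ref{mlr}) in which $\gamma$ is bounded at infinity but is not nonincreasing. We have not decided whether particular losses, such as Huber's, preserve minimaxity in light-tailed models. We also do not address admissibility.

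\section{Appendix}

\subsection{Proof of Proposition \ref{far}}

Let $h=h_0(y)$ and $k=y+h$. By Lemma \ref{decr}, $k>0$ and $h\downarrow c_0$ as $y\to\infty$. Since $\Psi_n(0;y,h)=0$,
\begin{align*}
\bar\Psi_n(h)&=\int_0^\infty\rho'(w)\int_0^{w/k}v^nf(v^2+(w-hv)^2)\,dv\,dw\\
&\sim\frac{y^{-n-1}}{n+1}\int_0^\infty w^{n+1}\rho'(w)f(w^2)\,dw .
\end{align*}
Here we put $v=ws/k$ and bound $f$ by $f(w^2/4)$ for large $y$. The resulting dominating function is integrable, as is seen by restricting (\ref{dom}) to $0<v<w$. Because $\bar\Psi_n'(c_0)>0$, there is a constant $C_0>0$ with
\begin{equation}\label{rate}
h_0(y)-c_0\sim C_0\,y^{-n-1}\qquad(y\to\infty).
\end{equation}

Let $\eta_1=h_0(1)$ and $\tilde h=\min(h_0,\eta_1)$. The functions $h_0(Y)$ and $\tilde h(Y)$ differ only when $Y<1$, which implies $R>\lambda/\sqrt2$. By the moment assumption,
$$\risk(\lambda,\delta_{\pi_0})-\risk(\lambda,\delta_{\tilde h})\ge-E[\rho(U+\eta_1V);\,R>\lambda/\sqrt2]=o(\lambda^{-n-1}).$$
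By Proposition \ref{ierd}, $\risk(\lambda,\delta_{\tilde h})-\risk_0$ equals
$$\int_{c_0}^{\eta_1}\!\!\int_0^\infty\!\!\int_{\mathbb R}\rho'(w)v^nf(v^2+(w-\eta v)^2)\,1\{w+\lambda<(y(\eta)+\eta)v\}\,dw\,dv\,d\eta .$$
The part with $w<-\lambda/2$ is $o(\lambda^{-n-1})$, by (\ref{dom}) with $j=n+1$. In the rest, put $\eta=c_0+\xi\lambda^{-n-1}$. By (\ref{rate}), $y(\eta)+\eta\le C(\eta-c_0)^{-1/(n+1)}$ on $(c_0,\eta_1)$. So the indicator is at most $1\{\xi<C'v^{n+1}\}$. Again by (\ref{rate}), it converges almost everywhere to $1\{\xi<C_0v^{n+1}\}$. Dominated convergence, justified by (\ref{dom}), gives
$$\liminf_{\lambda\to\infty}\lambda^{n+1}\{\risk(\lambda,\delta_{\pi_0})-\risk_0\}\ge C_0\,E[V^{n+2}\rho'(U+c_0V)]>0 .\eqno\qed$$

\subsection{Proof of Theorem \ref{thfail}(a)}

The idea is to choose the second term of the loss so that $h_0$ is nearly a positive constant $\theta$ over a long range. This bias costs order $\theta^2$ in the quadratic term, and the gains are of smaller order.

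Let $A\to\infty$ along a sequence with $\gamma(A^2)\to\infty$. The positive constants $c$ and $C$ depend only on $f$ and $n$. Since $t\gamma(t)\to\infty$, all moments of $R$ are finite.

\emph{Step 1: choice of the loss.} Define $\tau>0$ by $f(A^2+\tau^2)=f(A^2)/e$. By (\ref{mlr}), $-\log f(t)$ is a convex function of $\log t$. This gives $1\ge A^2\gamma(A^2)\log(1+\tau^2/A^2)$, so $\tau\to0$. It also gives
$$f(A^2+x)\le f(A^2)(1+x/A^2)^{-A^2/\tau^2}\qquad(x\ge\tau^2).$$
Since $(1+s/N)^N$ increases with $N$, for large $A$ we obtain
\begin{equation}\label{tail}
f(A^2+x)\le Cf(A^2)(1+x/\tau^2)^{-n-3}\qquad(x\ge0).
\end{equation}
Put
$$\theta=\tau/A,\qquad\omega=f(A^2)\tau^{n+3}/A,\qquad P_-=E[V;\,U+\theta V<-A].$$
By symmetry, $P_-=E[V;\,U>A+\theta V]$. Consider the rectangle $0<v<\tau/8$, $A+\tau^2/(8A)<u<A+\tau^2/(4A)$. On it, $u>A+\theta v$ and $u^2+v^2\le A^2+\tau^2$. Hence $P_-\ge c\,\omega$. Choose
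$$K=2\theta EV^2/P_-,\qquad\hbox{so that}\quad K\le C\theta/\omega .$$
Substituting $x=u^2-A^2$ and using (\ref{tail}), we also get
\begin{equation}\label{mom}
E[UV^j;\,U>A]\le CA\omega\tau^{j-1}\qquad(j=1,\ n+2).
\end{equation}

\emph{Step 2: $h_0$ is close to $\theta$.} Let $y>0$. The choice of $K$ gives
$$\Psi_n(0;y,\theta)=-2E[V(U+\theta V);\,U>yV]+KP_+(y),$$
where $P_+(y)=E[V;\,U+\theta V>A,\ U<yV]$. In polar coordinates, the expectation in the first term is seen to lie between $0$ and $Cy^{-n-1}$.

Put $\zeta=\theta(y+\theta)$ and suppose that $\zeta\le1/4$. On the region defining $P_+(y)$, the variable $w=u+\theta v$ satisfies $A<w<(y+\theta)v$. Hence $v>\tau/\zeta$, and
$$u^2+v^2\ge w^2+v^2-2\theta vw\ge w^2+v^2/2 .$$
By (\ref{tail}), $P_+(y)\le C\omega\zeta^2$, so $KP_+(y)\le C\theta\zeta^2$. The function $\Psi_n(0;y,\cdot)$ has slope at least $2E[V^2;\,U<0]=EV^2$. Therefore, for all $y>0$,
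\begin{equation}\label{plateau}
\theta-C\theta(\theta y+\theta^2)^{3/2}\le h_0(y)\le\theta+Cy^{-n-1}.
\end{equation}
The lower bound is trivial for $\zeta>1/4$, since $h_0>0$.

\emph{Step 3: the average risk.} Fix a small $\epsilon>0$ and put $\Lambda=\epsilon/\theta$, so that $A/\Lambda=\tau/\epsilon\to0$. By convexity, $\rho(u+d)-\rho(u)\ge d^2+d\rho'(u)$. Hence
\begin{equation}\label{lower}
\risk(\lambda,\delta_{\pi_0})-\risk_0\ge E[V^2h_0(Y)^2]+E[V\rho'(U)h_0(Y)].
\end{equation}
Let $\lambda\in[\Lambda,2\Lambda]$. On $\{|U|\le1,\ V\ge1\}$ we have $Y\le3\Lambda$. By (\ref{plateau}), $h_0(Y)\ge\theta/2$ there, provided that $\epsilon$ is small and $A$ is large. So the first term on the right of (\ref{lower}) is at least $c\theta^2$.

By the symmetry $U\mapsto-U$, the average of the second term over $\lambda\in[\Lambda,2\Lambda]$ is $-\Lambda^{-1}E[V\rho'(U)I;\,U>0]$, where
$$I=\int_{-U}^U\Big\{h_0\Big(\frac{\Lambda+x}V\Big)-h_0\Big(\frac{2\Lambda+x}V\Big)\Big\}dx\ge0 .$$
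For $U>0$ we have $\rho'(U)=2U+K1\{U>A\}$. We bound three contributions to $\Lambda^{-1}E[V\rho'(U)I;\,U>0]$.

First, on $\{0<U\le\Lambda/2\}$, (\ref{plateau}) gives
$$I\le2U\Big\{h_0\Big(\frac\Lambda{2V}\Big)-h_0\Big(\frac{3\Lambda}V\Big)\Big\}\le CU\big\{(V/\Lambda)^{n+1}+\theta(\epsilon/V)^{3/2}+\theta^4\big\}.$$
Since $E[U^2V^{-1/2}]<\infty$ and $\Lambda^{-1}=\theta/\epsilon$, the term $2U$ contributes at most $C\epsilon^{1/2}\theta^2+o(\theta^2)$ on this event.

Second, on the same event we also have $I\le CU\{\theta+(V/\Lambda)^{n+1}\}$. By (\ref{mom}), the term $K1\{U>A\}$ contributes at most
$$CK\Lambda^{-1}A\omega\{\theta+(\tau/\Lambda)^{n+1}\}\le C\theta\,\frac A\Lambda\,\{\theta+(\tau/\Lambda)^{n+1}\}=o(\theta^2).$$

Third, on $\{U>\Lambda/2\}$, (\ref{norm}) gives $VI\le2UVh_0(-U/V)\le4R^2$. This event contributes at most $C\Lambda^{-1}E[R^3+KR^2;\,R>\Lambda/2]$. The $R^3$ term is $o(\Lambda^{-2})$. For large $A$, $R>\Lambda/2$ implies $R^2-A^2\ge R^2/2$. So (\ref{tail}) gives
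$$E[R^2;\,R>\Lambda/2]\le Cf(A^2)\tau^{2n+6}\Lambda^{-n-3}\le CA\omega\Lambda^{-2}.$$
The $KR^2$ term is therefore at most $C\theta(A/\Lambda)\Lambda^{-2}$. Both terms are $o(\theta^2)$.

Collecting these bounds,
$$\frac1\Lambda\int_\Lambda^{2\Lambda}\{\risk(\lambda,\delta_{\pi_0})-\risk_0\}\,d\lambda\ge\theta^2\{c-C\epsilon^{1/2}-o(1)\}.$$
This is positive once $\epsilon$ is chosen small and then $A$ is taken large. Hence the risk of $\delta_{\pi_0}$ exceeds $\risk_0$ at some $\lambda\in[\Lambda,2\Lambda]$.\qed

\section*{References}
{\small
\begin{description}
\item Farrell, R.H. (1964). Estimators of a location parameter in the absolutely continuous case. \emph{Ann. Math. Statist.} 35, 949--998.
\item Jafari Jozani, M., Marchand, \'E. and Strawderman, W.E. (2012). Estimation of a nonnegative location parameter with unknown scale. arXiv:1207.5097.
\item Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
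\item Katz, M.W. (1961). Admissible and minimax estimates of parameters in truncated spaces. \emph{Ann. Math. Statist.} 32, 136--142.
\item Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. \emph{Ann. Math. Statist.} 28, 573--601.
\item Kubokawa, T. (1994). A unified approach to improving equivariant estimators. \emph{Ann. Statist.} 22, 290--299.
\item Kubokawa, T. (2004). Minimaxity in estimation of restricted parameters. \emph{J. Japan Statist. Soc.} 34, 229--253.
\item Lau, K.-S. and Rao, C.R. (1982). Integrated Cauchy functional equation and characterizations of the exponential law. \emph{Sankhy\=a} A 44, 72--90.
\item Marchand, \'E. and Strawderman, W.E. (2005). Improving on the minimum risk equivariant estimator of a location parameter which is constrained to an interval or a half-interval. \emph{Ann. Inst. Statist. Math.} 57, 129--143.
\item Marchand, \'E. and Strawderman, W.E. (2012). A unified minimax result for restricted parameter spaces. \emph{Bernoulli} 18, 635--643.
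\item Maruyama, Y. (2003). A robust generalized Bayes estimator improving on the James--Stein estimator for spherically symmetric distributions. \emph{Statist. Decisions} 21, 69--77.
\end{description}
}

\end{document}
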